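# Short proofs of Prestel's theorems on definable henselian valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Prestel's Characterization Theorem directly from compactness, without the separation lemma on which his proof rests. We then prove his two principal applications without the Characterization Theorem, using explicit formulas and Hensel's lemma for quadratic polynomials. In particular, a formula with one existential and one universal quantifier defines every henselian valuation ring whose residue field is finite, pseudofinite or hilbertian.

## 1. Statements and previous work

Let $L$ be the language of rings. Defining formulas are $L$-formulas without parameters. We write $K_1\subseteq_\exists K_2$ if $K_1$ is an existentially closed $L$-substructure of $K_2$. The main theorem of Prestel's paper [P] is the following.

**Theorem A (Characterization Theorem).** *Let $\Sigma$ be a theory in $L\cup\{\mathcal O\}$, where $\mathcal O$ is a unary predicate. A single formula of the type on the left defines $\mathcal O$ in all models of $\Sigma$ if and only if the condition on the right holds for all models $(K_1,\mathcal O_1)$, $(K_2,\mathcal O_2)$ of $\Sigma$.*

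| Type | Condition |
|---|---|
| $\exists$ | $K_1\subseteq K_2\ \Rightarrow\ \mathcal O_1\subseteq\mathcal O_2$ |
| $\forall$ | $K_1\subseteq K_2\ \Rightarrow\ \mathcal O_2\cap K_1\subseteq\mathcal O_1$ |
| $\exists\forall$ | $K_1\subseteq_\exists K_2\ \Rightarrow\ \mathcal O_1\subseteq\mathcal O_2$ |
| $\forall\exists$ | $K_1\subseteq_\exists K_2\ \Rightarrow\ \mathcal O_2\cap K_1\subseteq\mathcal O_1$ |

Its two principal applications [P, §§3–4] are as follows. The trivial valuation is allowed in both.

**Theorem B.** *One $\exists\forall$-formula defines the valuation ring of every henselian valued field whose residue field is finite, pseudofinite or hilbertian.*

**Theorem C.** *For each $n\ge1$, one $\forall\exists$-formula defines the valuation ring of every henselian valued field whose residue field has characteristic $\ne2$ and $u$-invariant $n$, and whose value group has no nonzero $2$-divisible convex subgroup.*

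### Known proofs

Prestel proves Theorem A in two stages. An imported separation lemma reduces definability to a statement about two pointed models between which formulas transfer. He then shows that a diagram of one model is consistent with the complete theory of the other.

Khani, Shirani, Yadegari and Zarei [KSYZ, §2] treat all quantifier levels. They also use a separation lemma followed by a consistency argument, and they obtain the dual cases by complementation. Campercholi and Vaggione [CV, §5] prove the existential case for arbitrary languages.

Prestel deduces Theorems B and C from Theorem A and the comparability theorem for henselian valuations. For Theorem B he also needs the fact that pseudofinite and hilbertian fields have no nontrivial henselian valuation. For Theorem C he axiomatizes the $u$-invariant using preorderings and Pythagoras numbers. These proofs produce no formulas.

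For finite and pseudofinite residue fields, Theorem B is due to Cluckers, Derakhshan, Leenknegt and Macintyre [CDLM]. They use a theorem of Chatzidakis, van den Dries and Macintyre, together with a separate construction for small residue fields. Definability in the hilbertian case, without the quantifier bound, is due to Jahnke and Koenigsmann [JK]. See [FeJ] for a survey.

### What is new

1. **Theorem A needs no separation lemma.** Its hypothesis says that the diagram of $K$ implies $a\in\mathcal O$, and a defining formula can be read off from this. We compare no types and verify no joint consistency. The gain is one of economy rather than technique: this is the classical diagram method behind the Łoś–Tarski theorem [H, §6.5], applied to a diagram that omits $\mathcal O$. The same covering pattern is used for quantifier-free definitions in [CV, Theorem 1].

2. **Theorem B holds with the formula**
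$$
\varphi(x):\qquad \exists a\,\forall y\ \Big[(y^2-ay+1)\big(y^2-(x-a)y+1\big)=0\ \to\ y^2=1\Big].
$$
No prenex formula with fewer quantifiers works, because neither an existential nor a universal formula defines $\mathbb Z_p$ in $\mathbb Q_p$ for all $p$ [CDLM, Theorem 5].

3. **Theorem C holds with an explicit formula built from $\varphi$.**

The proofs of Theorems B and C use neither compactness nor any comparison of valuations. To my knowledge, explicit formulas for these theorems in full generality have not appeared before.

## 2. Proof of Theorem A

Replacing $\mathcal O$ by its complement exchanges the first two rows of the table, and also the last two. So it suffices to prove the first and third rows.

Let $\Delta$ be the set of quantifier-free $L$-formulas for the first row, and the set of universal $L$-formulas for the third. Write $K_1\le K_2$ if $K_1\subseteq K_2$ and every $\Delta$-formula with parameters in $K_1$ that holds in $K_1$ also holds in $K_2$. Thus $\le$ is $\subseteq$ or $\subseteq_\exists$, respectively.

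We must show that $\mathcal O$ is uniformly defined by an *$\exists\Delta$-formula*, meaning one of the form $\exists\bar y\,\delta(x,\bar y)$ with $\delta\in\Delta$, if and only if
$$
K_1\le K_2\ \Rightarrow\ \mathcal O_1\subseteq\mathcal O_2\qquad\text{for all models of }\Sigma. \tag{$*$}
$$
Necessity is immediate, since a witness $\bar y$ in $K_1$ remains a witness in $K_2$.

Assume $(*)$. Call an $\exists\Delta$-formula $\psi(x)$ *sound* if $\Sigma\models\forall x\,(\psi(x)\to\mathcal O(x))$.

Let $(K,\mathcal O)\models\Sigma$ and $a\in\mathcal O$. Name the elements of $K$ by new constants, and let $D$ be the set of $\Delta$-sentences in these constants that hold in $K$. Up to isomorphism, a model of $\Sigma\cup D$ is a model $(K_2,\mathcal O_2)$ of $\Sigma$ with $K\le K_2$. Hence $(*)$ gives
$$
\Sigma\cup D\models\mathcal O(a).
$$
By compactness, $\Sigma\models\delta(a,\bar b)\to\mathcal O(a)$ for a finite conjunction $\delta(a,\bar b)$ of members of $D$, where $\bar b$ lists the other new constants occurring. The new constants do not occur in $\Sigma$. So $\exists\bar y\,\delta(x,\bar y)$ is sound, and $a$ satisfies it.

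Thus, in every model of $\Sigma$, every element of $\mathcal O$ satisfies a sound formula. In other words, for a new constant $c$, the theory
$$
\Sigma\cup\{\mathcal O(c)\}\cup\{\neg\psi(c):\psi\text{ sound}\}
$$
has no model. By compactness, finitely many sound formulas cover $\mathcal O$ in every model of $\Sigma$. Their disjunction defines $\mathcal O$ and is logically equivalent to an $\exists\Delta$-formula. (Read an empty disjunction as $x\ne x$.) ∎

The proof works verbatim in any language. Taking $\Delta$ to be the set of $\Pi_m$-formulas gives the criterion at every quantifier level.

## 3. Proof of Theorem B

From now on $(K,\mathcal O)$ is a henselian valued field, with maximal ideal $M$, residue field $k$, valuation $v$ and value group $\Gamma$. A bar denotes reduction modulo $M$.

We use Hensel's lemma in the following form [EP, Theorem 4.1.3]: if $f\in\mathcal O[Y]$, then every simple root of $\bar f$ in $k$ lifts to a root of $f$ in $\mathcal O$.

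A field is *pseudofinite* if it is an infinite model of the theory of finite fields. A field $k$ is *hilbertian* if any finitely many irreducible separable polynomials in $k(T)[Y]$ remain irreducible under infinitely many common specializations $T\mapsto s\in k$ [FrJ, Chapter 12].

Put
$$
p_a(Y)=Y^2-aY+1,\qquad A=\{a\in K: p_a\text{ has no root in }K\setminus\{\pm1\}\}.
$$
The formula $\varphi$ defines $A+A$, so we must prove that $A+A=\mathcal O$.

The idea of adding two such traces comes from Poonen [Po], and was refined by Koenigsmann [Ko] and Park [Pa]. The finite case of (2) below is essentially known from that work; see also [S, Lemma 2.2].

**The inclusion $A+A\subseteq\mathcal O$.** If $a\notin\mathcal O$, then $a^{-1}p_a\in\mathcal O[Y]$ reduces to $-Y$. So $p_a$ has a root in $M$, and $a\notin A$. Hence, for every residue field,
$$
A+A\subseteq\mathcal O. \tag{1}
$$

**The reverse inclusion.** Let $J=\{y+y^{-1}:y\in k^\times\}$. This is the set of $s\in k$ for which $p_s$ has a root in $k$. Put $J'=J\setminus\{\pm2\}$. We claim that
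$$
\text{for every } r\in k \text{ there is } s\in k \text{ with } s\notin J' \text{ and } r-s\notin J. \tag{2}
$$

- *Finite $k$.* The map $y\mapsto y+y^{-1}$ on $k^\times$ is two-to-one over $J'$ and one-to-one over $\{\pm2\}$, also in characteristic $2$. So $|J'|+|J|=|k|-1$, and the sets $J'$ and $r-J$ cannot cover $k$.

- *Pseudofinite $k$.* Statement (2) is a single first-order sentence that holds in all finite fields.

- *Hilbertian $k$.* The polynomials $p_T$ and $p_{r-T}$ have nonzero discriminant. They are irreducible over $k(T)$: a root would lie in $k[T]$ and divide $1$, so it would be constant, and no constant is a root. Specialize $T\mapsto s$ keeping both irreducible. Then $s\notin J$ and $r-s\notin J$.

Now $\pm2\in A$, because $p_{\pm2}=(Y\mp1)^2$. Also, $A$ contains every $a\in\mathcal O$ with $\bar a\notin J$, because a root of the monic polynomial $p_a$ would lie in $\mathcal O$ and reduce to a root of $p_{\bar a}$.

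Given $x\in\mathcal O$, apply (2) with $r=\bar x$. Lift $s$ to $a\in\mathcal O$, choosing $a=\pm2$ if $s=\pm2$. By the preceding paragraph, both $a$ and $x-a$ lie in $A$. ∎

## 4. Proof of Theorem C

All quadratic forms below are diagonal with nonzero entries. Call a form over $k$ *balanced* if it has signature zero at every ordering of $k$. This condition is vacuous if $k$ has no ordering. As in [P], $u(k)$ is the largest dimension of an anisotropic balanced form.

Assume the hypotheses of Theorem C. For a form $q$ with entries in $\mathcal O^\times$ we need two standard facts.

**(a)** *If $\bar q$ is anisotropic, then $v(q(z))=2\min_i v(z_i)$ for every vector $z\ne0$.* To see this, scale $z$ so that the minimum is $0$, and reduce.

**(b)** *The form $q$ is isotropic if and only if $\bar q$ is.* One direction follows from (a). For the other, take a nontrivial zero of $\bar q$ and choose a nonzero coordinate of it. Lift the other coordinates arbitrarily. Since $\operatorname{char}k\ne2$, Hensel's lemma lifts the chosen one.

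Let $\theta(a_1,\dots,a_n)$ be the existential formula saying that, for each $\varepsilon\in\{\pm1\}^n$ whose integer sum is nonzero, the form
$$
P_\varepsilon=\langle1,\varepsilon_1a_1\rangle\otimes\cdots\otimes\langle1,\varepsilon_na_n\rangle
$$
is isotropic.

**Lemma.** *For $a_1,\dots,a_n\in\mathcal O^\times$, the formula $\theta(a_1,\dots,a_n)$ holds in $K$ if and only if $\langle\bar a_1,\dots,\bar a_n\rangle$ is balanced.*

*Proof.* By (b), we may test isotropy over $k$. Suppose $\langle\bar a_1,\dots,\bar a_n\rangle$ has nonzero signature at some ordering, and let $\varepsilon_i$ be the sign of $\bar a_i$ there. Then $\sum\varepsilon_i\neq0$ and $\bar P_\varepsilon$ is positive definite, so $\theta$ fails.

Suppose instead that $\langle\bar a_1,\dots,\bar a_n\rangle$ is balanced, and let $\sum\varepsilon_i\ne0$. Every ordering makes some $\varepsilon_i\bar a_i$ negative, so $\bar P_\varepsilon$ is balanced. Its dimension is $2^n>n=u(k)$, so it is isotropic. ∎

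Let $\psi_n(x)$ say that $x\ne0$ and that there are nonzero $a_1,\dots,a_n,b$ such that:

- **(i)** $\theta(a_1,\dots,a_n)$ holds;
- **(ii)** the form $q=\langle a_1,\dots,a_n,ba_1,\dots,ba_n\rangle$ is anisotropic;
- **(iii)** $\varphi(c/x^3)$ holds for each $c\in\{a_1^{\pm1},\dots,a_n^{\pm1},b^{\pm1}\}$.

The doubled form in (ii) is taken from Prestel's proof. Condition (i) is existential, (ii) is universal, and (iii) is $\exists\forall$ once the quotients are named by existential variables. Hence $\neg\psi_n$ is a $\forall\exists$-formula. We show that it defines $\mathcal O$.

**Suppose that $x\in\mathcal O$ and $\psi_n(x)$ holds.** By (1), every $c$ in (iii) lies in $x^3\mathcal O\subseteq\mathcal O$. So the $a_i$ and $b$ are units. By (i) and the Lemma, $\bar q$ is balanced. By (ii) and (b), it is anisotropic. Its dimension is $2n>u(k)$, a contradiction.

**Suppose that $x\notin\mathcal O$.** Put $\gamma=-v(x)>0$. There is $b\in K$ with
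$$
0<v(b)\le\gamma,\qquad v(b)\notin2\Gamma,
$$
since otherwise the interval $[0,\gamma]$ would generate a nonzero $2$-divisible convex subgroup. Choose units $a_i$ such that $\langle\bar a_1,\dots,\bar a_n\rangle$ is anisotropic and balanced.

Condition (i) holds by the Lemma. By (a), the two halves of $q$ take nonzero vectors to elements with valuations in the distinct cosets $2\Gamma$ and $v(b)+2\Gamma$. This gives (ii).

For (iii), let $m=c/x^3$. Then $v(m)\ge3\gamma-v(b)>v(b)$. So for $d\in\{b,\,b+m\}$ we have $v(d)=v(b)>0$, and the discriminant $d(4+d)$ of $p_{\pm(2+d)}$ has valuation $v(b)\notin2\Gamma$. It is therefore not a square, and $\pm(2+d)\in A$. Consequently
$$
m=(2+b+m)-(2+b)\in A+A.
$$
This proves (iii), so $\psi_n(x)$ holds. ∎
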